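\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dhor}{d_{\rm hor}}

\title{Horizon states of ${\cal N}=4$ dyons on $K3\times T^2$\\ and the positivity of their index at all charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single centered $1/4$ BPS dyon has a spherical horizon, so the index which remains after its hair is factored out is expected to be positive. For type IIB theory on $K3\times T^2$ this predicts the sign of the Fourier coefficients of $\prod_l(1-q^l)^{20}/\Phi_{10}$. The prediction has so far been proved only at magnetic charge $P^2=2$. The known positivity theorem for general charges concerns $1/\Phi_{10}$, from which this hair has not been removed. We prove that the index of the horizon states is positive throughout the single centered domain. The proof uses a Fourier--Jacobi expansion at fixed magnetic charge in one range of charges and at fixed electric charge in the complementary range. All the estimates are explicit.
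\end{abstract}

\section{Introduction}

The microscopic index of $1/4$ BPS dyons in type IIB theory on $K3\times T^2$ is known exactly in terms of the Igusa cusp form $\Phi_{10}$ \cite{DVV,DS}. It can therefore be used to test properties of black hole horizons at finite charges. One such property is that a supersymmetric horizon in four dimensions carries no angular momentum, so that its index counts states and must be positive \cite{Sen09,Sen10}. To test it we have to restrict to single centered black holes and divide out the hair, that is the modes supported outside the horizon.

The hair depends on the duality frame. In the type IIB frame it was determined in \cite{BMS,JSS}. Apart from the fermionic zero modes it contributes $\prod_l(1-q^l)^{-20}$, where $q$ is conjugate to the electric charge. Let $m=P^2/2$, $n=Q^2/2$ and $\ell=Q\cdot P$. The index of the horizon states is then defined by
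\begin{equation}\label{zhor}
\frac{\prod_{l\ge1}(1-q^l)^{20}}{\Phi_{10}}=\sum_{m,n,\ell}(-1)^{\ell+1}\dhor(m,n,\ell)\,p^mq^ny^\ell ,
\end{equation}
where we expand first in $p,q$ and then in $y^{-1}$. This is the attractor chamber for the charges \cite{Sen10}
\begin{equation}\label{dom}
m,n\ge1,\qquad 0\le\ell\le 2m,\qquad \ell\le 2n,\qquad 4mn-\ell^2>0 .
\end{equation}

Most of the earlier work assumes that there is a frame in which the zero modes are the only hair, which amounts to dropping the numerator in (\ref{zhor}). Positivity of the resulting index $d(m,n,\ell)$ was conjectured by Sen \cite{Sen10}. It was proved for $m=1,2$ by Bringmann and Murthy \cite{BM}, and for all charges by Rossell\'o \cite{Ros}. The sign of $\dhor$ was first examined by Chattopadhyaya and David \cite{CD}, who tabulated it at low charges and proved positivity for $P^2=2$. Related evidence for orbifolds is given in \cite{GSSV,Cha}. As noted in \cite{Ros}, the type IIB frame gives a more stringent conjecture than the one proved there. Indeed $\dhor$ is a sum of the $d(m,n-s,\ell)$ with coefficients of both signs, and at fixed $m$ the cancellations lower the exponential growth from $e^{2\pi\sqrt{(m+4)n}}$ to $e^{2\pi\sqrt{(m+2/3)n}}$.

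In this paper we prove this conjecture:
\begin{equation}\label{main}
\boxed{\ \dhor(m,n,\ell)>0\quad\hbox{for all integers $m,n,\ell$ satisfying (\ref{dom}).}\ }
\end{equation}
As in \cite{Ros}, we show that the leading part of a Rademacher expansion outweighs the rest. Two further steps are needed to deal with the hair. When the electric charge is large we absorb the hair into a mock Jacobi form of weight $0$ and index $m$, and derive an expansion for that form. When the magnetic charge is large the leading term of this expansion no longer dominates. We then exchange $p$ and $q$. The hair now mixes Jacobi forms of different index, and we compare their coefficients uniformly in the charges.

Section \ref{s2} collects the properties of the partition function that we use. In section \ref{s3} we estimate the Fourier coefficients with and without the hair. In section \ref{s4} we prove (\ref{main}), and in section \ref{s5} we mention what remains open.

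\section{Horizon states and Jacobi forms}\label{s2}

\subsection{The partition function}

Let $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$. We write the elliptic genus of $K3$ as
\begin{equation}\label{eg}
8\sum_{i=2}^4\frac{\theta_i^2(\tau,z)}{\theta_i^2(\tau,0)}=\sum_{N,j}c(4N-j^2)q^Ny^j .
\end{equation}
Its first coefficients are $c(D)=2,20,-128,216,-1026,1616$ for $D=-1,0,3,4,7,8$. The dyon partition function is
\begin{equation}\label{prod}
\frac1{\Phi_{10}}=\frac1{pqy}\prod_{k,l,j}(1-p^kq^ly^j)^{-c(4kl-j^2)}=\sum_{m,n,\ell}(-1)^{\ell+1}d(m,n,\ell)p^mq^ny^\ell ,
\end{equation}
where $k,l\ge0$, and $j<0$ if $k=l=0$. It is symmetric in $p$ and $q$. If $\prod_l(1-q^l)^{20}=\sum_s\alpha_sq^s$, we therefore have
\begin{equation}\label{conv}
\dhor(m,n,\ell)=\sum_{s=0}^{n+1}\alpha_s\,d(m,n-s,\ell)=\sum_{s=0}^{n+1}\alpha_s\,d(n-s,m,\ell).
\end{equation}
Here $\alpha_0,\dots,\alpha_7=1,-20,170,-760,1615,476,-11210,22440$. Comparison with $\prod_l(1+q^l)^{20}$ gives
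\begin{equation}\label{alpha}
\sum_s|\alpha_s|4^{-s}<442,\qquad \sum_s|\alpha_s|8^{-s}<15.1 .
\end{equation}
We also define $\eta^{-24}=\sum_{M\ge-1}\pp(M)q^M$, so that
\[
\pp(-1),\dots,\pp(6)=1,\ 24,\ 324,\ 3200,\ 25650,\ 176256,\ 1073720,\ 5930496 .
\]

\subsection{Fourier--Jacobi decomposition}

Write $1/\Phi_{10}=\sum_{\mu\ge-1}\psi_\mu(\tau,z)p^\mu$. We use the following results of \cite{DMZ}, see also \cite{Ros}. For $\mu\ge1$,
\begin{equation}\label{split}
\psi_\mu=\psi^F_\mu+\frac{\pp(\mu)}{\eta^{24}}\sum_{j\in\mathbb Z}\frac{q^{\mu j^2+j}y^{2\mu j+1}}{(1-q^jy)^2},\qquad
\psi_\mu^F=\sum_{j\bmod 2\mu}h_j(\tau)\vartheta_{\mu,j}(\tau,z),
\end{equation}
where $\vartheta_{\mu,j}=\sum_{r\equiv j\,(2\mu)}q^{r^2/4\mu}y^r$. The function $\psi^F_\mu$ transforms as a Jacobi form of weight $-10$ and index $\mu$ once $h_j$ is replaced by
\begin{equation}\label{compl}
h_j(\tau)+\kappa\,\frac{\pp(\mu)}{\eta^{24}(\tau)}\int_{-\bar\tau}^{i\infty}\frac{\vartheta_{\mu,j}(\tau',0)\,d\tau'}{(-i(\tau'+\tau))^{3/2}},\qquad |\kappa|=\frac{\sqrt\mu}{2\sqrt2\,\pi}.
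\end{equation}
We will not need the phase of the constant $\kappa$.

Let $(-1)^{\ell+1}d^F(\mu,N,\ell)$ be the coefficient of $q^Ny^\ell$ in $\psi_\mu^F$. It depends only on $4\mu N-\ell^2$ and on $\pm\ell$ mod $2\mu$. Expanding (\ref{split}) in $|q|<|y|^{-1}<1$, we obtain for $\ell\ge0$
\begin{equation}\label{wall}
\begin{split}
d(\mu,N,\ell)&=d^F(\mu,N,\ell)+(-1)^{\ell+1}\pp(\mu)\,\Sigma(\mu,N,\ell),\\
\Sigma(\mu,N,\ell)&=\sum_{j\ge1,\ 2\mu j<\ell}(\ell-2\mu j)\,\pp\big(N-j(\ell-\mu j)\big).
\end{split}
\end{equation}
This formula also holds for $\mu=0,-1$ if we set $d^F=0$, except that $d^F(0,N,0)=2N\pp(N)$. To see this, shift the $z$ contour by $\tau$. The pole which is crossed gives
\[
d(\mu,N,\ell)=d(\mu,N-\ell+\mu,\ell-2\mu)+(-1)^{\ell+1}(\ell-2\mu)\pp(\mu)\pp(N-\ell+\mu),
\]
and we iterate until the second argument is below $-1$. For the exception, $\eta^{24}\psi_0$ is a multiple of the Weierstrass function and its $y^0$ term is $2E_2$.

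For $0\le\ell\le2m$ the sum $\Sigma(m,N,\ell)$ is empty, so $\dhor$ is read from $\psi_m^F\prod_l(1-q^l)^{20}$. It is thus invariant under $(n,\ell)\to(n+m-\ell,2m-\ell)$. This map preserves (\ref{dom}), so it is enough to prove (\ref{main}) for
\begin{equation}\label{red}
0\le\ell\le\min(m,2n).
\end{equation}

\section{Estimates for the Fourier coefficients}\label{s3}

We treat together the forms $\eta^{24(1-\delta)}\psi^F_\mu$ with $\delta=1$, in which the hair is kept, and with $\delta=1/6$, in which it is removed. Denote their signed coefficients by $d_\delta(\mu,N,\ell)$, so that $d_1=d^F$ and $d_{1/6}=\sum_s\alpha_sd^F(\mu,N-s,\ell)$. Set
\begin{equation}\label{par}
\nu=12\delta-\frac12,\qquad u=\frac\mu4+\delta,\qquad w=N+1-\delta-\frac{\ell^2}{4\mu},\qquad x=4\pi\sqrt{uw}.
\end{equation}
For $w>0$ the leading term of $d_\delta$ will be
\begin{equation}\label{T}
T=\frac{\mu+2}{\sqrt{2\mu}}B_\nu(u,w),\qquad B_\nu(u,w)=2\pi\Big(\frac uw\Big)^{\nu/2}I_\nu(4\pi\sqrt{uw}).
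\end{equation}
The corrections are controlled by the positive number $\lambda$ defined by
\begin{equation}\label{lam}
u\lambda^2=w\quad(\delta=1/6),\qquad\qquad u\lambda^2-\tfrac74\lambda=w\quad(\delta=1).
\end{equation}

We need three facts about Bessel functions.
\begin{enumerate}
\item The product over the zeros of $I_\nu$ shows that $\log(u^{-\nu}B_\nu)$ is an increasing concave function of $uw$. Also, $I_\nu(x)$ decreases with $\nu\ge0$.
\item For $\nu\ge0$ we have \cite{Amos}
\begin{equation}\label{amos}
\frac{x}{\nu+1+\sqrt{(\nu+1)^2+x^2}}\le\frac{I_{\nu+1}(x)}{I_\nu(x)}\le\frac{x}{\nu+\frac12+\sqrt{(\nu+\frac12)^2+x^2}} .
\end{equation}
At fixed $w$, $B_\nu$ is proportional to $x^\nu I_\nu(x)$, whose logarithmic derivative is $I_{\nu-1}/I_\nu$. By (\ref{amos}) and $7\pi/2<11$, this derivative is at least $4\pi u\lambda/x$ on the whole interval $(0,x]$. Hence
\begin{equation}\label{ratio}
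B_\nu(v,w)\le B_\nu(u,w)\,e^{-4\pi\lambda(u-\sqrt{uv})},\qquad 0\le v\le u .
\end{equation}
\item The Rademacher series of $\eta^{-24}$ gives $|\pp(M)/B_{13}(1,M)-1|<2\times10^{-4}$ for $M\ge0$. With concavity and the values listed above, this implies
\begin{equation}\label{pratio}
\pp(M+1)\le24\,\pp(M)\quad(M\ge-1),\qquad \pp(M+1)\le7\,\pp(M)\quad(M\ge3).
\end{equation}
\end{enumerate}

\subsection{The Rademacher expansion}

Expansions for mixed mock modular forms were developed in \cite{BMan}, and the case $\delta=1$ was worked out in \cite{FR,CNR}. We derive an inequality which covers both weights by treating the shadow as a continuum of polar terms. Let $\omega$ be the positive measure on $0\le v\le u$ which consists of
\begin{itemize}
\item an atom of mass $|d_\delta(\mu,N',j)|$ at each $v=\frac{j^2}{4\mu}-N'-1+\delta\ge0$ with $0\le j<2\mu$,
\item the density $2\mu\,\pp(\mu)\coth\big(2\pi\sqrt{\mu(\delta-v)}\big)$ on $0<v<\delta$.
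\end{itemize}
The atom at $v=u$ comes from the term $(\mu+2)q^{-1}y^\mu$ of $\psi_\mu$.

\begin{lemma}\label{l1}
For $\mu\ge1$ and $w>0$, with $\phi$ the Euler function,
\[
|d_\delta-T|\le\frac1{\sqrt{2\mu}}\int_{v<u}B_\nu(v,w)\,d\omega+\sum_{k\ge2}\frac{\phi(k)}{k^{\nu+1}}\min\Big(1,\sqrt{\frac k{2\mu}}\Big)\int B_\nu\Big(v,\frac w4\Big)d\omega .
\]
\end{lemma}

\begin{proof}
Let $f_j=\eta^{24(1-\delta)}h_j$. Take $\gamma\in SL(2,\mathbb Z)$ with lower row $(k,h)$, $k>0$, and put $\zeta=\tau+h/k$. Changing variables in the integral in (\ref{compl}) gives
\[
f_\ell(\gamma\tau)=(-ik\zeta)^{1-\nu}\sum_jU_{\ell j}(\gamma)\left[f_j(\tau)+\frac{i\kappa\,\pp(\mu)}{\eta^{24\delta}(\tau)}\int_0^\infty\frac{\vartheta_{\mu,j}(h/k+it,0)}{(t-i\zeta)^{3/2}}dt\right].
\]
Up to a phase, $U$ is the conjugate of the multiplier of the theta functions. It is unitary, and each entry is $(2\mu k)^{-1/2}$ times a sum of $k$ phases \cite{Shi}. Thus $|U_{\ell j}|\le\min(1,\sqrt{k/2\mu})$. For $\gamma\tau=-1/\tau$ we have $U_{\ell j}=-e^{\pi i\ell j/\mu}/\sqrt{2\mu}$.

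We evaluate $(-1)^{\ell+1}d_\delta=\int_i^{i+1}f_\ell\,e^{-2\pi iw\tau}d\tau$ on Rademacher's path along the Ford circles. Each arc is the image under some $\gamma$ of a segment of the line ${\rm Im}\,\zeta=1$, and this segment exhausts the line as the Farey order grows. On this line the square bracket is bounded uniformly in $\gamma$. Including the Jacobian, it is multiplied by $(-ik\zeta)^{-\nu-1}e^{2\pi iw/k^2\zeta}$ and a phase. Since $\nu>1$, dominated convergence gives an absolutely convergent sum of integrals over the full line, with $\phi(k)$ terms for each $k$.

Now insert $(t-i\zeta)^{-3/2}=4\sqrt2\,\pi\int_0^\infty\sqrt\xi\,e^{-2\pi\xi(t-i\zeta)}d\xi$ and integrate over $t$. Then $\kappa$ times the theta integral becomes a superposition of the functions $e^{2\pi i\xi\zeta}$. The moduli of the densities, summed over $j$, are at most
\[
\frac{\sqrt{\mu\xi}}{\pi}\sum_{r\in\mathbb Z}\frac1{\xi+r^2/4\mu}=2\mu\coth\big(2\pi\sqrt{\mu\xi}\big).
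\]
The whole bracket is therefore an absolutely convergent superposition of exponentials $e^{-2\pi iv\zeta}$. We have
\[
\int_{{\rm Im}\,\zeta=1}(-i\zeta)^{-\nu-1}e^{-2\pi iv\zeta+2\pi iw/k^2\zeta}d\zeta=B_\nu(v,w/k^2)
\]
for $v>0$, and the integral vanishes for $v\le0$. In particular only the first term $q^{-\delta}$ of $\eta^{-24\delta}$ contributes. The term with $k=1$ and $v=u$ equals $(-1)^{\ell+1}T$. We bound all the others in absolute value, using $B_\nu(v,w/k^2)\le B_\nu(v,w/4)$ for $k\ge2$.
\end{proof}

\subsection{The polar terms}

In the variables $x_1=1/y$, $x_2=qy$, $x_3=py$, the product (\ref{prod}) reads
\[
\frac{x_1x_2x_3}{\Phi_{10}}=\frac1{(1-x_3)^2}\prod_{\substack{a,b,k\ge0\\(a,b)\ne(0,0)}}(1-x_1^ax_2^bx_3^k)^{-c(4ab-(a+b-k)^2)} .
\]
Removing the hair deletes the factors with $a=b$, $k=0$. Replacing each $c$ by $|c|$ therefore gives a majorant for both values of $\delta$. The coefficients of $(1-x_3)^{-2}$ up to order $\mu+1$ are at most $\mu+2$. So the atom with $N'=b-1$ and $j=\mu-a+b$ has mass at most $(\mu+2)M_{ab}$, where
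\begin{equation}\label{maj}
\sum_{a,b}M_{ab}x_1^ax_2^b=\prod_{(a,b)\ne(0,0)}(1-x_1^ax_2^b)^{-C(ab)},\qquad C(N)=\sum_j|c(4N-j^2)| .
\end{equation}
This atom has $|a-b|\le\mu$ and lies at $4v=4u-2(a+b)+(a-b)^2/\mu$. It follows that
\begin{equation}\label{pos}
a+b\le\mu+2\delta,\qquad 16uv=(4u-a-b)^2-4ab+\frac{4\delta(a-b)^2}{\mu}.
\end{equation}

\subsubsection*{Terms with $a,b\ge1$}

We have $C(0)=24$, $C(1)=512$ and $C(2)=4104$. For general $N$, majorize the product formulae for the theta functions in (\ref{eg}) and apply $\tau\to-1/\tau$. For $0<t\le1/2$ this gives
\[
\sum_NC(N)e^{-2\pi Nt}\le\frac8{\theta_4^4(2it)}+16\,\frac{\theta_3^2(it)}{\theta_4^2(it)}\le(2t^2+4.04)\,e^{\pi/2t}.
\]
Taking $t=1/(2\sqrt{ab})$ we find $C(ab)\le4.6\,e^{\pi(a+b)}$. For $\lambda\ge3/2$ put $\chi=e^{-\pi\lambda}$ and
\[
\Pi=\prod_{k\ge1}(1-\chi^k)^{-24},\qquad S=\frac1{1-\chi^2}\Big[512\chi^2+8208\chi^3+4.6\sum_{k\ge4}(k-1)(e^\pi\chi)^k\Big].
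\]
Then (\ref{maj}) gives
\begin{equation}\label{G}
\sum_{a,b\ge0}M_{ab}\chi^{a+b}\le\Pi^2e^S<2,\qquad \sum_{a,b\ge1}M_{ab}\chi^{a+b}\le G(\lambda)\equiv\Pi^2e^S-2\Pi+1 .
\end{equation}
At $\lambda=1.5,\,1.8,\,2,\,2.2$ we have $G<0.194,\,0.0165,\,0.0042,\,0.0012$ respectively.

If $a,b\ge1$ then $(a-b)^2\le\mu ab$, so (\ref{pos}) gives $4(u-\sqrt{uv})\ge a+b$. Weighted by the exponential in (\ref{ratio}), these atoms thus have total mass at most $(\mu+2)G(\lambda)$. For $\delta=1/6$ and $\mu\le3$ there are no such atoms, since they would have $v\le\mu/4-5/6<0$. In these cases we omit $G$ below.

\subsubsection*{Terms with $ab=0$ and the shadow}

By (\ref{wall}), the atoms $(a,0)$ and $(0,a)$ have mass $r_\mu(a)=\Sigma(-1,\mu,\mu-a)$. Listed for $a=1,\dots,\mu$, these are
\begin{gather*}
r_1=(48),\qquad r_2=(72,648),\qquad r_3=(96,972,6404),\\
r_4=(120,1296,9600,51396),\qquad r_5=(144,1620,12800,76955,353808).
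\end{gather*}
For these atoms $4(u-\sqrt{uv})$ equals
\begin{equation}
e_\mu(a)=\mu+4\delta-\sqrt{(\mu+4\delta-a)^2+4\delta a^2/\mu}\,.
\end{equation}
For the continuous part of $\omega$ we use $\sqrt{\delta-\xi}\le\sqrt\delta-\xi/(2\sqrt\delta)$ and $\coth t\le1+1/t$. Adding all contributions, we obtain
\begin{gather}
\frac1{\mu+2}\int_{v<u}e^{-4\pi\lambda(u-\sqrt{uv})}d\omega\le{\cal E}_\mu(\lambda),\label{Ebound}\\
{\cal E}_\mu(\lambda)=\sum_{a=1}^{\mu-1}\frac{2r_\mu(a)}{\mu+2}e^{-\pi\lambda e_\mu(a)}+\frac{r_\mu(\mu)+\pp(\mu)J}{\mu+2}e^{-\pi\lambda e_\mu(\mu)}+G(\lambda),\label{E}\\
J=\frac\mu{\pi\lambda'}+\frac1\pi\sqrt{\frac\mu{2\lambda'}},\qquad\lambda'=\lambda\sqrt{u/\delta}\,.\nonumber
\end{gather}
Note that ${\cal E}_\mu$ decreases with $\lambda$.

We also need a bound which is uniform in $\mu\ge\mu_0$. Take $\mu_0=6$, $\lambda\ge1.8$ for $\delta=1$, and $\mu_0=5$, $\lambda\ge1.5$ for $\delta=1/6$. Then $\lambda'\ge2.7$, which implies $7J\le\mu+2$. By (\ref{pratio}) we get $\pp(\mu)J\le(\mu+2)\pp(\mu-1)$, and by (\ref{maj}) we have $r_\mu(a)\le(\mu+2)\pp(a-1)$. Since $e_\mu(a)$ increases with $\mu\ge a$,
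\begin{equation}\label{Eunif}
{\cal E}_\mu(\lambda)\le2\sum_{a\ge1}\pp(a-1)\,e^{-\pi\lambda e_{\max(a,\mu_0)}(a)}+G(\lambda),\qquad\mu\ge\mu_0 .
\end{equation}
Beyond $a=\mu_0$ each term is less than $0.15$ times the preceding one, again by (\ref{pratio}).

\subsection{The relative error}

\begin{lemma}\label{l2}
Let $\mu\ge1$, $w>0$ and $\lambda\ge3/2$. For $\delta=1$,
\begin{equation}\label{err1}
|d^F-T|\le\epsilon_\mu(\lambda)\,T,\qquad \epsilon_\mu=1.0003\,{\cal E}_\mu+0.0003 .
\end{equation}
The bound $|d^F|\le(1+\epsilon_\mu(\lambda))T$ also holds for every coefficient of index $\mu$ with a smaller positive value of $w$. For $\delta=1/6$,
\begin{equation}\label{err2}
|d_{1/6}-T|\le\Big[\Big(1+\frac{1.25\sqrt{2\mu}}{x-1}\Big){\cal E}_\mu(\lambda)+7.6\sqrt{2\mu}\,e^{-x/2}\Big]T .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{ratio}) and (\ref{Ebound}), the first term in lemma \ref{l1} is at most ${\cal E}_\mu T$. For $\delta=1$ both claims then follow from $\sum_{k\ge2}\phi(k)k^{-12}<0.0003$ and the monotonicity of $B_\nu$ in $w$.

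For $\delta=1/6$, $B_{3/2}(v,w)$ is a constant times $w^{-3/2}g(x')$, where $x'=4\pi\sqrt{vw}$ and $g(t)=t\cosh t-\sinh t$. Since $8\sum_{k\ge2}\phi(k)k^{-5/2}<7.6$, the second term in lemma \ref{l1} is at most
\[
\frac{7.6\sqrt{2\mu}\;T}{\mu+2}\int\frac{g(x'/2)}{g(x)}\,d\omega .
\]
At $v=u$ the integrand is at most $e^{-x/2}$, because $g'/g\ge1$. The function $2g(t)e^{-2t}=(t-1)e^{-t}+(t+1)e^{-3t}$ increases for $t\le3/2$, and beyond this it is below $e^{-2}+2.5e^{-4.5}<0.164$. As $2g(x)\ge(x-1)e^x$, the integrand at $v<u$ is at most $0.164\,e^{x'-x}/(x-1)$. Now apply (\ref{Ebound}).
\end{proof}

Tables \ref{t1} and \ref{t2} give the values of the elementary expressions (\ref{E}) and (\ref{Eunif}) that we need, rounded upwards. For example, at $\delta=1$, $\mu=3$, $\lambda=1.8$ the four terms of (\ref{E}) are below $0.2506$, $0.0841$, $0.2953$ and $0.0165$.

\begin{table}[H]\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
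$\lambda\ \backslash\ \mu$&1&2&3&4&5&$\ge6$\\\hline
1.8&2.556&1.516&0.647&0.331&0.243&0.252\\
2&1.733&0.763&0.276&0.149&&\\
2.2&1.187&0.392&0.128&0.075&0.066&0.066\\
2.47&0.718&0.164&0.050&&&\\\hline
\end{tabular}
\caption{Upper bounds on $\epsilon_\mu(\lambda)$ for $\delta=1$.}\label{t1}
\end{table}

\begin{table}[H]\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\mu$&1&2&3&4&$\ge5$\\\hline
$\lambda$&2.4&1.8&1.5&1.5&1.5\\
${\cal E}_\mu(\lambda)$&0.38&0.47&0.71&0.71&0.76\\\hline
\end{tabular}
\caption{Upper bounds on ${\cal E}_\mu(\lambda)$ for $\delta=1/6$.}\label{t2}
\end{table}

\section{Positivity of the index of horizon states}\label{s4}

We assume (\ref{red}) throughout. We first treat $n=1$, and then divide the charges with $n\ge2$ into two ranges.

\subsection{Proof of positivity at $Q^2=2$}

Here an argument of the type used in \cite{BM,CD} for $P^2=2$ is enough. We have \cite{DMZ}
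\[
\eta^{24}\psi_1^F=3E_4\,(y-2+y^{-1})\prod_{l\ge1}\frac{(1-q^ly)^2(1-q^l/y)^2}{(1-q^l)^4}-648\sum_{k,\ell}H(4k-\ell^2)q^ky^\ell .
\]
The Hurwitz class numbers satisfy $H(0)=-\frac1{12}$, $H(3)=\frac13$, $H(4)=\frac12$, and $0\le H(D)<D$ for $D>0$. Write the coefficients of the first term as $3(-1)^{\ell+1}b(4k-\ell^2)$. Then $b(-1),b(0),b(3),b(4)=1,2,248,492$. The infinite product has non-negative coefficients after $y\to-y$, so $b(4k)\ge480k^3$ and $b(4k-1)\ge240k^3$.

By (\ref{conv}) and (\ref{wall}),
\[
\dhor(m,1,\ell)=d(1,m,\ell)-20\,d(0,m,\ell)+170\,d(-1,m,\ell)=\sum_{k\ge0}F_\ell(k)\,\pp(m-k),
\]
where
\[
\begin{array}{lll}
F_0(0)=-8,\quad F_0(1)=500,&F_0(k)\ge1440k^3-960k^2-340k>0&(k\ge2),\\[2pt]
F_1(0)=3,\quad F_1(1)=48,&F_1(k)\ge720k^3-648(4k-1)-480>0&(k\ge2),\\[2pt]
F_2(1)=-48,\quad F_2(2)=2760,&F_2(k)\ge1440(k-1)^3-170(k+1)>0&(k\ge3),
\end{array}
\]
and $F_2(0)=0$. Each negative entry is followed by a positive one which is more than $24$ times as large. By (\ref{pratio}), $\dhor(m,1,\ell)>0$ for all $m\ge1$.

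\subsection{Proof of positivity for large electric charge}

Let $n\ge2$ and
\begin{equation}\label{regA}
4mn-\ell^2\ge\frac94m^2-\frac{11}6m .
\end{equation}
We apply lemma \ref{l2} with $\delta=1/6$, $\mu=m$, $N=n$, so that $d_{1/6}=\dhor$. The condition (\ref{regA}) says exactly that $\lambda\ge3/2$. Since $n\ge2$, we also have $\lambda\ge2.4$ for $m=1$ and $\lambda\ge1.8$ for $m=2$. Thus table \ref{t2} applies. With $x=\pi\lambda(m+2/3)$ we find, for every $m$,
\[
\frac{1.25\sqrt{2m}}{x-1}<0.19,\qquad 7.6\sqrt{2m}\,e^{-x/2}<0.021 .
\]
Both expressions decrease for $m\ge3$ at $\lambda=3/2$, so only $m=1,2,3$ have to be checked. Hence
\begin{equation}
\dhor\ge(1-1.19\times0.76-0.021)\,T>0.07\,T .
\end{equation}

\subsection{Proof of positivity for large magnetic charge}

It remains to consider $n\ge2$ and
\begin{equation}\label{regB}
4mn-\ell^2<\frac94m^2-\frac{11}6m .
\end{equation}
We now use the second form of (\ref{conv}). From here on $\delta=1$ and $B=B_{23/2}$. The quantities $u=n/4+1$, $w=m-\ell^2/4n$, $\lambda$ and $T$ refer to the term $s=0$, which has index $n$.

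\subsubsection*{The range of charges}

Since $\ell\le m$, (\ref{regB}) implies $m>16n/13$. If $m\le2n$ then $4nw\ge m(4n-m)\ge\frac{576}{169}n^2$. If $m\ge2n$ then $4nw\ge4mn-4n^2\ge4n^2$. Thus $w>0.85n$, and for $n\ge5$ this gives $\lambda>1.8$. For $n\le4$, (\ref{regB}) requires
\[
\begin{array}{llll}
n=2:&m\ge5\ \ (\ell\le1),&m\ge4\ \ (\ell\ge2),&\\
n=3:&m\ge7\ \ (\ell\le1),&m\ge6\ \ (\ell=2,3),&m\ge\max(5,\ell)\ \ (\ell\ge4),\\
n=4:&m\ge7\ \ (\ell\le5),&m\ge\ell\ \ (\ell\ge6).&
\end{array}
\]
Only five of these charges have $w<3.4$. For them, (\ref{wall}) reduces every term of (\ref{conv}) to the $\pp(M)$ and to the indices with $Q^2,P^2\le6$ listed in \cite{Sen10}. The results are given in table \ref{t3} and are positive. In the rest of the proof $w\ge3.4$ and $\lambda\ge1.8$.

\begin{table}[H]\centering\small
\begin{tabular}{|c|r|r|r|r|r|r|}\hline
$(m,n,\ell)$&$s=0$&$s=1$&$s=2$&$s=3$&$s=4$&$\dhor$\\\hline
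$(4,2,3)$&392427528&1598376&23328&120&&364334568\\
$(4,2,4)$&32861184&$-209304$&$-2304$&$-6$&&36660144\\
$(5,2,4)$&632078672&$-2023536$&$-31104$&$-144$&&667371152\\
$(5,3,5)$&11232685725&28698000&315255&2880&7&10710141580\\
$(6,3,6)$&16193130552&$-16620544$&$-419904$&$-3456$&$-8$&16456771392\\\hline
\end{tabular}
\caption{The indices $d(n-s,m,\ell)$ and $\dhor(m,n,\ell)$ for the five charges with $w<3.4$.}\label{t3}
\end{table}

Insert (\ref{wall}) in (\ref{conv}), and write $\mu=n-s$ and $w_s=m-\ell^2/4\mu$. The term $s=0$ is at least $(1-\epsilon_n)T$. We will bound the terms $\alpha_sd^F$ with $s,\mu\ge1$ and $w_s>0$ by $XT$ in total, and the negative part of all other terms by $YT$. This will give
\begin{equation}\label{master}
\dhor\ge(1-\epsilon_n-X-Y)\,T .
\end{equation}

\subsubsection*{Terms of positive discriminant}

Choose any $t$ with
\begin{equation}
0\le t\le\min\Big(\frac34,\ \frac{\ell^2}{4n(n-1)}\Big).
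\end{equation}
Then $w_s\le w-t$ for $1\le s\le n-1$. As $t\le\lambda^2/4$, the parameter (\ref{lam}) of the pair $(u-s/4,w-t)$ is at least $\lambda$. Lemma \ref{l2} and (\ref{ratio}) therefore give
\[
|d^F(\mu,m,\ell)|\le\big(1+\epsilon_\mu(\lambda)\big)\frac{\mu+2}{\sqrt{2\mu}}\,e^{-\pi\lambda(s-1)/2}\,B(u-\tfrac14,w-t).
\]

To compare the last factor with $B(u,w)$, let $r=\frac{n+3}{n+4}$ and $\Lambda=w\,\partial_w\log B(u,w)$. By (\ref{amos}), $\Lambda+\nu=xI_{\nu-1}/2I_\nu\ge2\pi u\lambda$. With (\ref{lam}) and $w\ge3.4$ this implies $\Lambda/w\ge2\pi/\lambda-0.15$. Concavity in $uw$ now gives
\[
\log\frac{B(u-\frac14,w-t)}{B(u,w)}\le\nu(\log r+1-r)-(\Lambda+\nu)(1-r)-\frac{r\Lambda t}{w}\le-\Xi ,
\]
where
\begin{equation}\label{Xi}
\Xi=\frac{\pi\lambda}2+\frac{n+3}{n+4}\Big(\frac{2\pi}\lambda-0.15\Big)t+\frac{23}{4(n+4)^2}.
\end{equation}
We can thus take
\begin{equation}\label{X}
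X=e^{-\Xi}\sum_{s=1}^{n-1}|\alpha_s|\,e^{-\pi\lambda(s-1)/2}K_{n-s},\qquad K_\mu=\frac{\mu+2}{n+2}\sqrt{\frac n\mu}\,\big(1+\epsilon_\mu(\lambda)\big).
\end{equation}
At fixed $t$ this decreases with $\lambda\ge1.8$.

\subsubsection*{Wall crossing terms}

In $\Sigma(\mu,m,\ell)$ the arguments $M=m-j(\ell-\mu j)$ are distinct. They obey $\ell-2\mu j\le2(w-M)$, because $\ell^2/4n\le\ell/2$. Hence $\Sigma\le2\sum_{M<w}(w-M)\pp(M)$.

Put $A_c=(c+\sqrt{c^2+16\pi^2w})/(4\pi\sqrt w)$ and $\beta=2\pi/(\sqrt wA_{14})$. By (\ref{amos}), $\beta\le\partial_w\log B_{13}(1,w)$. Concavity then gives $\pp(M)\le1.001B_{13}(1,w)e^{-\beta(w-M)}$ for $0\le M\le w$. This also holds for $M=-1$, since $\beta<2$ and $\pp(-1)=\pp(0)/24$. Poisson summation gives
\[
\sum_{M<w}(w-M)e^{-\beta(w-M)}\le\sum_{k\in\mathbb Z}\frac1{\beta^2+4\pi^2k^2}\le\frac1{\beta^2}+\frac1{12}.
\]
Finally $I_{13}\le I_{25/2}\le I_{23/2}/A_{12}$ at the argument $4\pi\sqrt w$. Combining these,
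\begin{equation}\label{Sig}
\frac{\Sigma(\mu,m,\ell)}{w^{1/4}B(1,w)}\le2.002\Big[\frac{A_{14}^2}{4\pi^2A_{12}}+\frac1{12wA_{12}}\Big]<0.127 .
\end{equation}
Both terms in the bracket decrease with $w$, and the last step is their value at $w=3.4$. The same bound holds with $\Sigma$ replaced by $d^F(0,m,0)/\pp(0)=m\,\pp(m)/12$, a term which occurs only for $\ell=0$, where $w=m$.

Let $\Omega$ be an upper bound for the sum of $|\alpha_s|\pp(n-s)$ over those $s\ge1$ for which these terms can be negative. For $\ell>0$ this means $(-1)^{\ell+1}\alpha_s<0$, while for $\ell=0$ only $s=n,n+1$ occur. We may take
\[
\Omega=7240,\quad82240,\quad759240,\quad5968330\qquad\hbox{for }n=2,3,4,5,
\]
and $\Omega=4080$ if $n=\ell=2$. For $n\ge6$ we sum over all $s\ge1$. This gives $\Omega=7.7\times10^7$ for $n=6$. For $n\ge7$ it gives $\Omega=571\times8^{n+1}$, by evaluating $\prod_l(1+q^l)^{20}(1-q^l)^{-24}$ at $q=1/8$.

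\subsubsection*{Terms of non-positive discriminant}

Suppose $\mu\ge1$ and $w_s\le0$. Then $\mu\le\ell^2/4m\le n/2$, and $|d^F|$ is zero or the mass of an atom of index $\mu$.

For $\mu\le3$ the atom has $N'\in\{-1,0\}$, and (\ref{wall}) with $p$ and $q$ exchanged shows that $|d^F|\le6\pp(\mu)$. In every case $\sum_{s\ge1}|\alpha_s|\pp(n-s)\le3\Omega$, so these terms add up to at most $18\Omega$. Since $B(1,w)\ge w^{3/4}B_{13}(1,w)>5\times10^4$, they are covered by raising $0.127$ in (\ref{Sig}) to $0.13$.

The case $\mu\ge4$ needs $n\ge8$, and then $w>6$ and $B(1,w)>2\times10^7$. By (\ref{pos}) and (\ref{G}) at $\lambda=3/2$, we have $|d^F|\le2(\mu+2)e^{3\pi(\mu+2)/2}$. We sum over $s\ge n/2$ using (\ref{alpha}). These terms are then at most $Z_nB(1,w)$, where
\[
Z_n=\frac{15.1\,(n+4)\,8^{n/2}\,e^{3\pi(n+4)/4}}{2\times10^7}\quad(n\ge8),\qquad Z_n=0\quad(n\le7).
\]
Using (\ref{ratio}) with $v=1$, we can therefore take
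\begin{equation}\label{Y}
Y=\big(0.13\,\Omega\,w^{1/4}+Z_n\big)\frac{\sqrt{2n}}{n+2}\,e^{-\pi\lambda(n+4-2\sqrt{n+4})},\qquad w=u\lambda^2-\tfrac74\lambda .
\end{equation}
This also decreases with $\lambda\ge1.8$.

\subsubsection*{Completion of the proof}

For $n\le4$ the list of charges above bounds $w$, and hence $\lambda$, from below. Evaluating (\ref{X}) and (\ref{Y}) at these lower bounds on $\lambda$ gives the first nine rows of table \ref{t4}.

\begin{table}[H]\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$n$&$\ell$&$w\ge$&$\lambda$&$t$&$\epsilon_n$&$X$&$Y$&sum\\\hline
2&$0,1$&4.87&$\ge2.47$&0&0.164&0.642&0.136&0.942\\
2&2&3.5&$\ge2.2$&1/2&0.392&0.405&0.179&0.976\\
2&$3,4$&3.87&$\ge2.2$&3/4&0.392&0.231&0.318&0.941\\\hline
3&$0,1$&6.91&$\ge2.47$&0&0.050&0.535&0.015&0.600\\
3&$2,3$&5.25&$\ge2.2$&1/6&0.128&0.753&0.058&0.939\\
3&$\ge4$&3.66&$\ge2$&2/3&0.276&0.386&0.157&0.819\\\hline
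4&$\le4$&6&$\ge2.2$&0&0.075&0.878&0.007&0.960\\
4&5&5.43&$\ge2$&1/2&0.149&0.434&0.028&0.611\\
4&$\ge6$&3.75&$\ge1.8$&3/4&0.331&0.393&0.111&0.835\\\hline
$\ge5$&all&&$\ge2.2$&0&0.066&0.908&0.001&0.975\\
5&all&&$[1.8,2.2]$&maximal&0.243&0.679&0.022&0.944\\
$\ge6$&all&&$[1.8,2.2]$&maximal&0.252&0.700&0.016&0.968\\\hline
\end{tabular}
\caption{Upper bounds on the three terms in (\ref{master}).}\label{t4}
\end{table}

Now let $n\ge5$. At $\lambda=1.8$, (\ref{Y}) is below $0.022$, $0.007$, $0.016$, $0.013$ for $n=5,6,7,8$. Each further step in $n$ multiplies it by less than $0.6$. At $\lambda=2.2$ it is below $0.001$ for all $n\ge5$.

The listed $\alpha_s$ and the first bound in (\ref{alpha}) show that $\sum_{s\ge4}|\alpha_s|e^{-\pi\lambda(s-1)/2}$ is below $0.425$ at $\lambda=1.8$ and below $0.053$ at $\lambda=2.2$. For $\lambda\ge2.2$ we use $K_\mu\le1+\epsilon_\mu$. The sum in (\ref{X}) is then less than $28.75$, and $\Xi\ge1.1\pi$. This gives the tenth row.

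Finally let $1.8\le\lambda\le2.2$. For $n=5$ the sum in (\ref{X}) is less than $48$. For $n\ge6$ we have $K_\mu\le1.252$ if $\mu\ge4$, $K_3\le1.46$ and $K_1,K_2\le3.3$, so the sum is less than $43$. We take the largest allowed value $t=\min(\frac34,\frac{m-w}{n-1})$. If $t=3/4$ then $\Xi>5$. Otherwise we use (\ref{regB}) and (\ref{lam}), which give
\[
\Big(\frac32m-\frac{11}{18}\Big)^2>4nw=n^2\lambda^2+4n\lambda\Big(\lambda-\frac74\Big)\ge\Big(n\lambda+1.9\Big(\lambda-\frac74\Big)\Big)^2 .
\]
It follows that
\[
m-w>n\lambda\Big(\frac23-\frac\lambda4\Big)+\frac{11}{27}-\Big(\lambda-\frac74\Big)\Big(\lambda-\frac{19}{15}\Big)>n\Big[\lambda\Big(\frac23-\frac\lambda4\Big)-0.003\Big].
\]
Substituting in (\ref{Xi}), we find
\[
\Xi\ge\frac{\pi\lambda}2+\frac{n(n+3)}{(n-1)(n+4)}\Big(4.119-\frac{\pi\lambda}2\Big)+\frac{23}{4(n+4)^2}.
\]
Thus $\Xi>4.119$ for all $n\ge5$, and $\Xi>4.26$ for $n=5$. This gives the last two rows.

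In every row $\epsilon_n+X+Y<0.98$. By (\ref{master}), $\dhor>T/50>0$, which completes the proof of (\ref{main}).\qed

\section{Conclusions}\label{s5}

We have shown that the index of the horizon states of $1/4$ BPS dyons on $K3\times T^2$, with the type IIB hair removed, is positive for all charges in the single centered domain (\ref{dom}). This extends the result of \cite{CD} from $P^2=2$ to arbitrary $P^2$. For $Q^2\ge4$ in the range (\ref{red}), apart from the five charges of table \ref{t3}, the proof also bounds the index below by $1/50$ of an explicit Bessel term. The positivity test is therefore passed in a frame where the hair has been constructed, with no need to assume a frame in which it is absent. Since the BMPV black hole has the same horizon partition function \cite{BMS,JSS}, the result applies to it in the same range of charges.

We have not treated the CHL and toroidal orbifolds of \cite{CD}, for which positivity at general charges remains open. The generating functions for single centered indices constructed in \cite{BSS,Singh} may be useful for the CHL models. It would also be interesting to find a derivation of (\ref{main}) which exhibits $\dhor$ as the dimension of a vector space.

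\begin{thebibliography}{99}
\bibitem{DVV} R.~Dijkgraaf, E.~Verlinde and H.~Verlinde, \emph{Counting dyons in $N=4$ string theory}, hep-th/9607026.
\bibitem{DS} J.~R.~David and A.~Sen, \emph{CHL dyons and statistical entropy function from D1-D5 system}, hep-th/0605210.
\bibitem{Sen09} A.~Sen, \emph{Arithmetic of quantum entropy function}, arXiv:0903.1477.
\bibitem{Sen10} A.~Sen, \emph{How do black holes predict the sign of the Fourier coefficients of Siegel modular forms?}, arXiv:1008.4209.
\bibitem{BMS} N.~Banerjee, I.~Mandal and A.~Sen, \emph{Black hole hair removal}, arXiv:0901.0359.
\bibitem{JSS} D.~P.~Jatkar, A.~Sen and Y.~K.~Srivastava, \emph{Black hole hair removal: non-linear analysis}, arXiv:0907.0593.
\bibitem{BM} K.~Bringmann and S.~Murthy, \emph{On the positivity of black hole degeneracies in string theory}, arXiv:1208.3476.
\bibitem{Ros} M.~Rossell\'o, \emph{The immortal dyon index is positive}, arXiv:2403.19630.
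\bibitem{CD} A.~Chattopadhyaya and J.~R.~David, \emph{Horizon states and the sign of their index in ${\cal N}=4$ dyons}, JHEP {\bf 03} (2021) 106, arXiv:2010.08967.
\bibitem{GSSV} S.~Govindarajan, S.~Samanta, P.~Shanmugapriya and A.~Virmani, \emph{Positivity of discrete information for CHL black holes}, arXiv:2205.08726.
\bibitem{Cha} A.~Chattopadhyaya, \emph{Sign of BPS index for ${\cal N}=4$ dyons}, arXiv:2303.03913.
\bibitem{DMZ} A.~Dabholkar, S.~Murthy and D.~Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{Amos} D.~E.~Amos, \emph{Computation of modified Bessel functions and their ratios}, Math.\ Comp.\ {\bf 28} (1974) 239.
\bibitem{BMan} K.~Bringmann and J.~Manschot, \emph{From sheaves on $\mathbb P^2$ to a generalization of the Rademacher expansion}, arXiv:1006.0915.
\bibitem{FR} F.~Ferrari and V.~Reys, \emph{Mixed Rademacher and BPS black holes}, arXiv:1702.02755.
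\bibitem{CNR} G.~L.~Cardoso, S.~Nampuri and M.~Rossell\'o, \emph{Rademacher expansion of a Siegel modular form for ${\cal N}=4$ counting}, arXiv:2112.10023.
\bibitem{Shi} T.~Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math.\ J.\ {\bf 58} (1975) 83.
\bibitem{BSS} A.~Bhand, A.~Sen and R.~K.~Singh, \emph{Generating function of single centered black hole index from the Igusa cusp form}, arXiv:2510.05219.
\bibitem{Singh} R.~K.~Singh, \emph{Generating function of single-centered black hole index in CHL models}, arXiv:2606.19479.
\end{thebibliography}

\end{document}
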